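\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Co}{\mathcal C}
\newcommand{\Ll}{\mathcal L}
\newcommand{\dd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Optimal moduli of continuity for $s$-minimal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

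\begin{abstract}
We study the minimizers of the $W^{s,1}$ seminorm with prescribed exterior datum. We prove that, in the interior, they inherit the modulus of continuity of the datum. In particular, Lipschitz data give locally Lipschitz minimizers, in every dimension.

Continuity up to the boundary holds in domains of class $C^{1,\alpha}$ for $\alpha>s$ and can fail for $\alpha=s$. For Lipschitz data and $s<\alpha<1+s$, the optimal global H\"older exponent is $\frac{\alpha-s}{1+\alpha}$. In smoother domains, the best exponent independent of the dimension is $\frac1{2+s}$.

The proofs rest on a quantitative strict maximum principle for possibly singular nonlocal minimal surfaces.
\end{abstract}
\maketitle

\section{Introduction}

Variational problems with linear growth lie outside the usual elliptic regularity theory, and their minimizers are best understood through their level sets. The model case is that of functions of least gradient, whose level sets are area minimizing, see~\cite{SWZ}.

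In the fractional version of this problem, the total variation is replaced by the $W^{s,1}$ seminorm. As shown in~\cite{bdlv}, the level sets of the minimizers are then the nonlocal minimal sets of Caffarelli, Roquejoffre and Savin~\cite{nms}. Bucur, Dipierro, Lombardini and Valdinoci~\cite{source} proved that the minimizers are continuous when the datum is continuous on a large connected region around the domain, and continuous up to the boundary when the domain is also of class~$C^2$. Their proofs use the strict maximum principle of Dipierro, Savin and Valdinoci~\cite{DSV} and the regularity theory for the obstacle problem in~\cite{CDS}. They give no modulus of continuity.

\medskip

The purpose of this paper is to find the optimal moduli of continuity, and the exact regularity of the domain needed for continuity up to the boundary.

Throughout, $n\ge2$, $s\in(0,1)$, and $\Omega\subset\Rn$ is a bounded open set with Lipschitz boundary. We write $\Co\Omega:=\Rn\setminus\Omega$ and $d(x):=\dist(x,\partial\Omega)$.

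\begin{definition}
A measurable $u\colon\Rn\to\R$ with $u|_\Omega\in W^{s,1}(\Omega)$ is an $s$-minimal function with datum $\varphi:=u|_{\Co\Omega}$ if
\[
\iint_{\R^{2n}\setminus(\Co\Omega)^2}\big(|u(x)-u(y)|-|v(x)-v(y)|\big)\frac{dx\,dy}{|x-y|^{n+s}}\le0
\]
whenever $v|_\Omega\in W^{s,1}(\Omega)$ and $v=\varphi$ in $\Co\Omega$.
\end{definition}

We fix $R$ with $\overline\Omega\subset B_R$ and set $W:=B_{\Theta R}\setminus\overline\Omega$, where $\Theta=\Theta(n,s)\ge4$ is chosen in Section~\ref{s:prel}. We say that $\varphi$ \emph{has no gaps} if
\[
|\{t_1<\varphi<t_2\}|>0\qquad\text{whenever}\quad\essinf_W\varphi<t_1<t_2<\esssup_W\varphi.
\]
This holds if $\varphi$ is continuous on a connected set $\overline{\Omega_D}\setminus\Omega\supset W$, with $\Omega_D$ the $D$-neighborhood of $\Omega$, which is the setting of~\cite[Theorem~1.1]{source}. It also holds for any measurable $\varphi$ whose essential range is an interval.

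Our first result needs no assumption on the datum.

\begin{theorem}\label{t:int}
Every $s$-minimal function $u$ is locally bounded in $\Omega$. If $x\in\Omega$, $0<\eps\le d(x)/8$ and $I:=(\essinf_{B_\eps(x)}u,\esssup_{B_\eps(x)}u)$, then
\begin{equation}\label{e:int}
\int_{\{\varphi\in I\}}\frac{dz}{|z-x|^{n+s}}\le\frac{C(n,s)\,\eps}{d(x)^{1+s}}.
\end{equation}
If $\varphi$ has no gaps, then $u\in C(\Omega)$, and $u$ is the only $s$-minimal function with datum $\varphi$.
\end{theorem}

In the main result, $\omega$ is a continuous, concave, nondecreasing function with $\omega(0)=0$. For $\alpha\in(1,2)$, the symbol $C^{1,\alpha}$ stands for $C^{2,\alpha-1}$.

\begin{theorem}\label{t:main}
Assume that $\Co\overline\Omega$ is connected and that $|\varphi(x)-\varphi(y)|\le\omega(|x-y|)$ in $\overline W$. Let $u$ be the $s$-minimal function with datum $\varphi$.
\begin{itemize}
\item[(i)] For every open $\Omega'\Subset\Omega$,
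\[
|u(x)-u(y)|\le C\,\omega(|x-y|)\qquad\text{for all }x,y\in\Omega'.
\]
\item[(ii)] If $\partial\Omega$ is of class $C^{1,\alpha}$, with $\alpha\in(s,2)$ and $\alpha\ne1+s$, then
\begin{equation}\label{e:main}
|u(x)-u(y)|\le C\,\omega(|x-y|^\gamma)\quad\text{for all }x,y\in\Omega,\qquad\gamma:=\min\Big\{\frac{\alpha-s}{1+\alpha},\frac1{2+s}\Big\}.
\end{equation}
\end{itemize}
The constants do not depend on $\varphi$ or $\omega$.
\end{theorem}

For instance, in the $C^2$ domains of~\cite[Corollary~1.3]{source}, Lipschitz data give $u\in C^{0,1}_{\rm loc}(\Omega)\cap C^{0,\frac{1-s}2}(\overline\Omega)$. Part~(i) is sharp because $\omega((x_n)_+)$ is $s$-minimal. The next result shows that the other conclusions are sharp too.

\begin{theorem}\label{t:opt}
There are examples of the following kinds, all with $\Co\overline\Omega$ connected.
\begin{itemize}
\item[(i)] The domain and the datum are smooth, and $u$ is not differentiable at some point of $\Omega$.
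\item[(ii)] The domain is of class $C^{1,s}$, the datum is smooth, and $u|_\Omega$ has no limit at some boundary point.
\item[(iii)] Given $\alpha\in(s,1+s]$ and $\omega$, the domain is of class $C^{1,\alpha}$, the datum has modulus $\omega$, and
$|u(p_k)-u(q_k)|\ge c\,\omega(|p_k-q_k|^\gamma)$ for some $p_k\ne q_k$ in $\Omega$ with $|p_k-q_k|\to0$.
\item[(iv)] The domain is smooth, and~\eqref{e:main} with $\omega(t)=t$ fails for every exponent larger than $\gamma_n:=\frac{n+s}{(2+s)n-1}$.
\end{itemize}
\end{theorem}

Thus $\gamma$ is optimal in every dimension when $\alpha<1+s$. When $\alpha>1+s$, it is the best exponent independent of $n$, because $\gamma_n\to\frac1{2+s}$. We do not determine the best exponent for fixed $n$ in this second range, and for $\alpha=1+s$ we only obtain the exponents below $\frac1{2+s}$.

The basic tool is the following estimate, in which $\cl$ denotes the measure theoretic closure.

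\begin{theorem}\label{t:sep}
Let $E\subset F$ be $s$-minimal sets in $B_{2r}(x_0)$ and let $x_0\in\cl(E)$. Then $F$ contains, up to a null set, the ball with center $x_0$ and radius
\[
c(n,s)\,r^{1+s}\int_{F\setminus E}\frac{dz}{(r+|z-x_0|)^{n+s}}.
\]
\end{theorem}

If $x_0$ is a common boundary point, this forces $E=F$. We thus obtain a quantitative form, and a short independent proof, of the main theorem of~\cite{DSV}.

\medskip

Let us comment on related work. Theorem~\ref{t:sep} is a nonlinear analogue of the weak Harnack inequality of Cabr\'e and Cozzi~\cite{CC}. Dipierro, Fern\'andez-Real and Valdinoci~\cite{DFV} prove generic uniqueness of $s$-minimal sets, and a separation estimate along a specially constructed family of data. Our uniqueness statement follows from their comparison argument. Novaga and Onoue~\cite{NO} obtain interior H\"older estimates from distances between level sets for a planar denoising problem. For nonlocal minimal graphs, a boundary comparison with tangential vector fields, similar in spirit to Lemma~\ref{l:tan} below, appears in~\cite{trace}.

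Our method combines the observation in~\cite[Section~5]{nms} that neighborhoods of subsolutions are subsolutions with Cabr\'e's calibration~\cite{cabre}. The new point is to localize the neighborhoods by deformations that are \emph{conformal at the contact point}. The error in the curvature is then independent of the regularity of the surface, so singular points play no role.

\medskip

Section~\ref{s:prel} gathers preliminary material. Theorem~\ref{t:sep} is proved in Section~\ref{s:sep}, the interior estimates in Section~\ref{s:int}, and the boundary estimate in Section~\ref{s:bd}. The examples are in Section~\ref{s:opt}. Appendix~\ref{s:app} constructs the deformations used near the boundary.

\section{Definitions and preliminaries}\label{s:prel}

We set $K(z):=|z|^{-n-s}$, $\Ll(A,B):=\int_A\int_BK(x-y)\,dx\,dy$, and
\[
\cl(E):=\{x:|E\cap B_\rho(x)|>0\text{ for all }\rho>0\}.
\]
A set $E$ is \emph{$s$-minimal} in $\Omega$ if it minimizes
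\[
\Per_s(E,\Omega):=\Ll(E\cap\Omega,\Co E)+\Ll(E\setminus\Omega,\Omega\setminus E)
\]
among the sets that agree with it in $\Co\Omega$. Half-spaces are $s$-minimal~\cite{nms}. The nonlocal mean curvature is
\[
H[E](x):=\lim_{\mu\to0}H^\mu[E](x),\qquad H^\mu[E](x):=\int_{\Co B_\mu(x)}(1-2\chi_E(z))K(z-x)\,dz.
\]

As in~\cite{nms}, $E$ is a \emph{subsolution} in an open set $U$ if $\Ll(E\cap U,\Co E)<\infty$ and
\[
\Ll(A,\Co E)\le\Ll(A,E\setminus A)\qquad\text{for all }A\subset E\cap U.
\]
It is a \emph{supersolution} if $\Co E$ is a subsolution. An $s$-minimal set in $\Omega$ is a subsolution in every $U$ with $|E\cap U\setminus\Omega|=0$, and a supersolution in every $U$ with $|U\setminus(\Omega\cup E)|=0$.

We use the following known facts.
\begin{itemize}
\item[(F1)] A function $u$ with $u|_\Omega\in W^{s,1}(\Omega)$ is $s$-minimal if and only if all the sets $\{u\ge t\}$ are $s$-minimal. An $s$-minimal function exists if $\varphi$ is bounded at distance at most $C(n,s)\operatorname{diam}\Omega$ from $\Omega$. See~\cite[Theorems~1.3 and~1.5]{bdlv}.
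\item[(F2)] If $E$ is a subsolution in $B_\rho(x)$ and $x\in\cl(E)$, then $|E\cap B_\rho(x)|\ge c\rho^n$. See~\cite[Theorem~4.1 and Lemma~4.2]{nms}.
\item[(F3)] If $E$ is a subsolution near $x\in\cl(E)$, and $x$ lies on the boundary of a ball $B$ with $|B\cap E|=0$, then $H[E](x)\le0$. See~\cite[Theorem~5.1]{nms}.
\item[(F4)] If $E$ is $s$-minimal in $B_{2r}$, its classical perimeter in $B_{3r/2}$ is at most $Cr^{n-1}$. See~\cite{CSV}.
\end{itemize}

By (F1) and the coarea formula, $g\circ u$ is $s$-minimal if $g$ is continuous and nondecreasing and $u$ is $s$-minimal and bounded in $\Omega$. By (F2), a subsolution in $U$ agrees a.e.\ in $U$ with $\cl(E)$, and we use this representative.

In the setting of (F3), $H^\mu[E](x)-H^\mu[\Co B](x)$ increases as $\mu\searrow0$. Hence the limit defining $H[E](x)$ exists and, if $B$ has radius $a$,
\begin{equation}\label{e:trunc}
H^\mu[E](x)\le Ca^{-s}\qquad\text{for all }\mu>0.
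\end{equation}

We choose $\Theta\ge4$ so large that (F1) gives existence when $\varphi$ is bounded in $W$, and that $4\int_{\Co B_{\Theta R}}K(z-x)\,dz\le\int_{\Co B_R}K(z-x)\,dz$ for $x\in B_R$.

\begin{lemma}\label{l:comp}
If $E$ is $s$-minimal in $\Omega$, then
\begin{equation}\label{e:small}
|E\cap\Omega|\le C\,\Ll(\Omega,E\cap W).
\end{equation}
Hence $\essinf_W\varphi\le u\le\esssup_W\varphi$ a.e.\ in $\Omega$ for every $s$-minimal function.

Moreover, if $u_1,u_2$ are $s$-minimal with data $\varphi_1\le\varphi_2$, and one of the data has no gaps, then $u_1\le u_2$ a.e.
\end{lemma}

\begin{proof}
For $A:=E\cap\Omega$, the subsolution inequality gives
\[
\Ll(A,\Co\Omega)\le2\Ll(A,E\setminus\Omega)\le2\Ll(A,E\cap W)+\tfrac12\Ll(A,\Co\Omega).
\]
Since $\Ll(A,\Co\Omega)\ge c|A|$, we get~\eqref{e:small}. The bounds on $u$ follow by applying it to the level sets of $\pm u$.

For the last claim we argue as in~\cite[Section~2]{DFV}. Suppose that $u_2<t_1<t_2<u_1$ on a set of positive measure. Let $E:=\{u_1\ge t_2\}$ and $F:=\{u_2\ge t_1\}$. Then $E\setminus F\subset\Omega$, and
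\[
\Per_s(E\cap F,\Omega)+\Per_s(E\cup F,\Omega)+2\Ll(E\setminus F,F\setminus E)=\Per_s(E,\Omega)+\Per_s(F,\Omega).
\]
Minimality forces $|F\setminus E|=0$. But for both $i$, the set $F\setminus E$ contains $\{t_1<\varphi_i<t_2\}$, and $\essinf_W\varphi_i<t_1<t_2<\esssup_W\varphi_i$. So both data have gaps, a contradiction.
\end{proof}

\section{Separation of nonlocal minimal surfaces and proof of Theorem~\ref{t:sep}}\label{s:sep}

For a $C^1$ map $\Psi\colon\Rn\to\Rn$, we set
\[
[\Psi]_x:=\int_0^\infty\sup_{B_t(x)}|D\Psi-D\Psi(x)|\,\frac{dt}{t^{1+s}}.
\]
Note that
\begin{equation}\label{e:dini}
\text{if }|D\Psi|\le m\text{ and }|D^2\Psi|\le m/\rho\text{ in }\Rn,\text{ then }[\Psi]_x\le Cm\rho^{-s}.
\end{equation}
We first show that a map which is conformal at a point almost preserves the curvature there, for an arbitrary set.

\begin{lemma}\label{l:conf}
Let $|D\Psi-I|\le1/2$ in $\Rn$ and $D\Psi(x)\in\kappa\,SO(n)$, with $\kappa>0$. Then, for every measurable $E$ and every $\mu>0$,
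\[
\big|H^{\kappa\mu}[\Psi(E)](\Psi(x))-\kappa^{-s}H^\mu[E](x)\big|\le C(n,s)\,[\Psi]_x.
\]
\end{lemma}

\begin{proof}
Assume $x=\Psi(x)=0$ and let $w(t):=\sup_{B_t}|D\Psi-D\Psi(0)|$. The map $\Psi$ is a bi-Lipschitz diffeomorphism, with $\big||\Psi(z)|-\kappa|z|\big|\le w(|z|)|z|$ and $|\det D\Psi(z)-\kappa^n|\le Cw(|z|)$. Therefore
\[
|K(\Psi(z))\det D\Psi(z)-\kappa^{-s}K(z)|\le Cw(|z|)K(z),
\]
and the integral of the right-hand side is $C[\Psi]_0$.

The domains $\{|\Psi(z)|>\kappa\mu\}$ and $\{|z|>\mu\}$ differ by a subset of $\{\mu/3\le|z|\le3\mu\}$ of measure at most $Cw(3\mu)\mu^n$. This set contributes at most $Cw(3\mu)\mu^{-s}\le C[\Psi]_0$.
\end{proof}

We now describe a sweeping procedure, which will be used both in the interior and at the boundary. Let $E\subset F$ be measurable, and let $0\le b\in C_c^2(\Rn)$ be such that $E\cap\supp b$ is closed. Let $\Phi_{v,\lambda}\colon\Rn\to\Rn$ be $C^2$ maps, indexed by $v$ in a compact set and $\lambda\in[0,1]$. We assume that they are continuous in $(v,\lambda,x)$, have uniformly bounded second derivatives, and satisfy
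\begin{equation}\label{e:Phi}
|\Phi_{v,\lambda}(x)-x|\le C_*\lambda b(x),\qquad|D\Phi_{v,\lambda}-I|\le\tfrac14,\qquad[\Phi_{v,\lambda}]_x\le\Lambda
\end{equation}
for all $x$ and some $C_*,\Lambda>0$. We say that $x\in E$ \emph{reaches} $y$ at time $\lambda$ if, for some $v$,
\begin{equation}\label{e:reach}
|y-\Phi_{v,\lambda}(x)|\le\lambda b(x).
\end{equation}
We denote by $G\supset E$ the set of all points that are reached.

\begin{proposition}\label{p:sweep}
There are $c_0,C_0>0$, depending only on $n$ and $s$, with the following property. Assume that $F$ is a supersolution in an open set containing $G\setminus F$. Assume also that there is $c_*>0$ such that, whenever~\eqref{e:reach} holds with $x\in E$ and $y\notin F$:
\begin{itemize}
\item[(a)] if $x\in\partial E$, then $x\in\cl(E)$ and $E$ is a subsolution in $B_{c_*\lambda b(x)}(x)$;
\item[(b)] for some $\rho>0$, we have $b(x)\le\min\{c_0\rho,\Lambda\rho^{1+s}\}$ and $\rho|\nabla b|+\rho^2|D^2b|\le b(x)$ in $B_\rho(x)$;
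\item[(c)] for some $v'$, we have $\Phi_{v',\lambda}(x)=\Phi_{v,\lambda}(x)$ and $\dist(D\Phi_{v',\lambda}(x),SO(n))\le\lambda b(x)/\rho$.
\end{itemize}
If $\int_{F\setminus G}K(z-y)\,dz>C_0\Lambda$ for every $y\in G\setminus F$, then $|G\setminus F|=0$.
\end{proposition}

\begin{proof}
Points with $b(x)=0$ reach only themselves. By compactness, each $y\in G$ has a first time $\tau(y)\in[0,1]$ at which it is reached, and $\{\tau\le\lambda\}$ is the union of $E$ and a compact set. We put $\tau:=2$ outside $G$, and $A:=G\setminus F$. Primed constants may depend on all the data, but not on $y$ or $\mu$.

\smallskip
\emph{Step 1: the contact point.} Fix $y\in A$, reached from $x$ at time $\lambda=\tau(y)>0$. Write $\Phi:=\Phi_{v',\lambda}$ and $\beta:=\lambda b$, so that $\beta(x)>0$. By continuity in $\lambda$,
\begin{equation}\label{e:earlier}
\tau(y')<\lambda\qquad\text{if }|y'-\Phi(z)|<\beta(z)\text{ for some }z\in E.
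\end{equation}
Hence $f(z):=|y-\Phi(z)|^2-\beta(z)^2$ is nonnegative in $E$ and vanishes at $x$. We write $y=\Phi(x)+\beta(x)\nu$ with $|\nu|=1$, and set
\[
J:=D\Phi(x)+\nu\otimes\nabla\beta(x).
\]
Then $|\nabla f(x)|=2\beta(x)|J^T\nu|\ge\beta(x)$, while $|D^2f|\le C'$ in $B_{\beta(x)}(x)$. So $E$ has an exterior tangent ball of radius $c'\beta(x)$ at $x$.

By (a) and (F3), $H[E](x)\le0$. Since $|x-y|\le C'\beta(x)$, it follows from~\eqref{e:trunc} and (F2) that
\begin{equation}\label{e:dom}
H^\mu[E](x)\le C'\beta(x)^{-s}\le C'\int_FK(z-y)\,dz\qquad\text{for all }\mu>0.
\end{equation}

\smallskip
\emph{Step 2: a deformation that is conformal at $x$.} By (b) and (c), there is a rotation $O$ with $|J-O|\le2\beta(x)/\rho$. Let $O_1$ be a rotation with $|O_1-I|\le C\beta(x)/\rho$ that maps $O^T\nu$ to $J^T\nu/|J^T\nu|$. Set
\[
\kappa:=|J^T\nu|,\qquad P:=\frac{\rho}{\beta(x)}\big(\kappa OO_1^T-J\big).
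\]
Then $|P|\le C$ and $P^T\nu=0$. In particular $|\nu+P\xi|^2=1+|P\xi|^2$. We define
\[
V(\xi):=(1-|\xi|^2)_+^3\,\frac{\nu+P\xi}{|\nu+P\xi|},\qquad\Psi(z):=\Phi(z)+\beta(z)\,V\Big(\frac{z-x}\rho\Big).
\]
Since $V(0)=\nu$ and $DV(0)=P$, we have $\Psi(x)=y$ and $D\Psi(x)=\kappa OO_1^T$. By (b),
\[
|D(\Psi-\Phi)|\le Cb(x)/\rho,\qquad|D^2(\Psi-\Phi)|\le Cb(x)/\rho^2.
\]
Thus $|D\Psi-I|\le1/2$ if $c_0$ is small, and $[\Psi]_x\le C\Lambda$ by~\eqref{e:dini}.

We have $|V(\xi)|<1$ for $\xi\neq0$, and $\Psi(z)=z$ where $b(z)=0$. So~\eqref{e:earlier} gives $\Psi(E\setminus\{x\})\subset\{\tau<\lambda\}$. By Lemma~\ref{l:conf},
\[
h_\mu(y):=\int_{\Co B_\mu(y)}\sgn(\tau(z)-\tau(y))K(z-y)\,dz\le H^\mu[\Psi(E)](y)\le\kappa^{-s}H^{\mu/\kappa}[E](x)+C\Lambda.
\]
Therefore $\limsup_{\mu\to0}h_\mu(y)\le C\Lambda$. Also, by~\eqref{e:dom} and $\Ll(A,F)<\infty$, the functions $h_\mu$ are bounded above by a fixed function in $L^1(A)$.

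\smallskip
\emph{Step 3: calibration.} Let $\Ll_\mu$ be the interaction restricted to $|z-y|>\mu$. In $\int_Ah_\mu$, the pairs $(y,z)\in A\times A$ cancel by antisymmetry, and the sign equals $1$ when $z\notin G$. Hence
\[
\int_Ah_\mu\ge\Ll_\mu(A,\Co(F\cup A))-\Ll_\mu(A,F)+2\Ll_\mu(A,F\setminus G).
\]
We let $\mu\to0$, using Fatou's lemma on the left and the supersolution inequality $\Ll(A,F)\le\Ll(A,\Co(F\cup A))$ on the right. We obtain $2\Ll(A,F\setminus G)\le C\Lambda|A|$. If $C_0$ is large, this forces $|A|=0$.
\end{proof}

\begin{corollary}\label{c:ball}
Let $E\subset F$, $x_0\in E$ and $B:=B_r(x_0)$. Assume that $F$ is a supersolution in $B$ and that $E\cap\overline B$ is closed. Assume that each point of $\partial E\cap\overline B$ lies in $\cl(E)$ and has a neighborhood in which $E$ is a subsolution. Let $\eps>0$ and $G_\eps:=E\cup\{z\in B:\dist(z,E)\le\eps\}$. If
\[
\int_{F\setminus G_\eps}\frac{dz}{(r+|z-x_0|)^{n+s}}>C(n,s)\,\eps r^{-1-s},
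\]
then $|B_\eps(x_0)\setminus F|=0$.
\end{corollary}

\begin{proof}
The integral is at most $Cr^{-s}$, so $\eps/r$ is small. We apply Proposition~\ref{p:sweep} with
\[
\Phi_{v,\lambda}:={\rm id},\qquad b:=\eps\eta^3,\qquad\eta(z):=\Big(1-\frac{|z-x_0|^2}{r^2}\Big)_+.
\]
Then $B_\eps(x_0)\subset G\subset G_\eps$. Condition (a) holds by the compactness of $\partial E\cap\overline B$. Condition (b) holds with $\rho:=cr\eta(x)$ and $\Lambda:=C\eps r^{-1-s}$, and (c) is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sep}]
Let $\eps$ be the radius in the statement. We may assume $\eps>0$, and $\eps\le r/8$ if $c(n,s)$ is small. By (F2) and the relative isoperimetric inequality, $E$ has perimeter at least $c\eps^{n-1}$ in each ball of radius $\eps$ centered on $\partial E\cap\overline{B_{r+\eps}(x_0)}$. Then (F4) and a covering argument give $|G_\eps\setminus E|\le C\eps r^{n-1}$. Consequently,
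\[
\int_{F\setminus G_\eps}\frac{dz}{(r+|z-x_0|)^{n+s}}\ge\Big(\frac1{c(n,s)}-C\Big)\eps r^{-1-s},
\]
and Corollary~\ref{c:ball} applies if $c(n,s)$ is small.
\end{proof}

\section{Interior continuity and proofs of Theorems~\ref{t:int} and~\ref{t:main}(i)}\label{s:int}

\begin{proof}[Proof of Theorem~\ref{t:int}]
We have $|\{|u|\ge t\}\cap\Omega|\to0$ as $t\to\infty$. By (F2), the closures $\cl\{\pm u\ge t\}$ miss any given compact subset of $\Omega$ for large $t$. So $u$ is locally bounded.

Let $t_1<t_2$ be in $I$, and let $E:=\{u\ge t_2\}$ and $F:=\{u\ge t_1\}$. There is $x_0\in\cl(E)\cap B_\eps(x)$, and $|B_{2\eps}(x_0)\setminus F|>0$. Theorem~\ref{t:sep} with $r:=d(x)/4$ gives
\[
\int_{\{t_1\le\varphi<t_2\}}K(z-x)\,dz\le C\eps\,d(x)^{-1-s}.
\]
This yields~\eqref{e:int} by monotone convergence.

Letting $\eps\to0$, we see that $\varphi$ almost never takes values strictly between the essential lower and upper limits of $u$ at $x$. If $\varphi$ has no gaps, the bounds in Lemma~\ref{l:comp} show that these limits agree, so $u$ has a continuous representative. Uniqueness also follows from Lemma~\ref{l:comp}.
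\end{proof}

We turn to Theorem~\ref{t:main}. Under its assumptions, $W$ is a connected Lipschitz domain and $\varphi$ has no gaps.

It suffices to treat $\omega(t)=t$. Indeed, given $\delta>0$ with $\omega(\delta)>0$, define
\[
\varphi_\delta(x):=\min_{z\in\overline W}\Big\{\varphi(z)+\frac{\omega(\delta)}\delta|x-z|\Big\}\quad\text{in }\overline W,\qquad\varphi_\delta:=\varphi\quad\text{in the rest of }\Co\Omega.
\]
This datum is $\omega(\delta)/\delta$-Lipschitz in $\overline W$, and $0\le\varphi-\varphi_\delta\le\omega(\delta)$ by concavity. By Lemma~\ref{l:comp}, its minimizer satisfies $0\le u-u_\delta\le\omega(\delta)$. The Lipschitz case then gives
\[
|u(x)-u(y)|\le\omega(\delta)+C\frac{\omega(\delta)}{\delta}|x-y|^\gamma,
\]
where $\gamma=1$ in part (i), and we choose $\delta:=|x-y|^\gamma$.

So, in the rest of this section and in the next one, \emph{$\varphi$ is $1$-Lipschitz in $\overline W$}. In particular, the oscillation of $u$ in $\Omega$ is at most $2\Theta R$.

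When $\partial\Omega\in C^{1,\alpha}$, we fix a bounded regularized signed distance $\dd\in C^{1,\alpha}(\Rn)\cap C^2(\Omega)$. Thus $\Omega=\{\dd>0\}$, $|\dd|$ is comparable to $\min\{d,1\}$, and $\nabla\dd\ne0$ on $\partial\Omega$. For $\alpha\le1$, such a function comes from Whitney's extension theorem~\cite[Chapter~VI]{stein}. For $\alpha>1$, we take $\dd$ equal to the signed distance near $\partial\Omega$.

\begin{lemma}\label{l:mass}
Let $\Omega'\Subset\Omega$ be open. If $\inf_{\Omega'}u<t_1<t_2<\sup_{\Omega'}u$, then
\[
|W\cap\{t_1<\varphi<t_2\}|\ge c\,(t_2-t_1),
\]
with $c>0$ independent of $\varphi$. If $\partial\Omega\in C^{1,\alpha}$ with $\alpha>s$, the same holds with $\Omega'=\Omega$.
\end{lemma}

\begin{proof}
We claim that $|E\cap W|\ge c$ for every $s$-minimal set $E$ with $|E\cap\Omega'|>0$. Otherwise, there are such sets with $|E_k\cap W|\to0$. Since $\Ll(\Omega,W)<\infty$, \eqref{e:small} gives $|E_k\cap B_{\Theta R}|\to0$. If $\Omega'\Subset\Omega$, this contradicts (F2).

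If $\Omega'=\Omega$, let $x_k\in\Omega$ maximize $\dd$ over $\cl(E_k)$. By (F2), $d(x_k)\to0$. The set $\Sigma_k:=\{\dd\le\dd(x_k)\}$ contains $E_k$. It is of class $C^2$ near $x_k$, and uniformly $C^{1,\alpha}$ in a ball of fixed radius. Since $\alpha>s$, we have $|H[\Sigma_k](x_k)|\le C$, and (F3) gives
\[
\int_{\Sigma_k\setminus E_k}K(z-x_k)\,dz\le C.
\]
But for each small $\rho$, the set $\Sigma_k\setminus E_k$ eventually fills a fixed portion of $B_\rho(x_k)$. So the integral is eventually at least $c\rho^{-s}$. This contradiction proves the claim.

By the claim, both $\{\varphi\ge t_2\}$ and $\{\varphi\le t_1\}$ have measure at least $c$ in $W$. The result follows from the $L^1$ Poincar\'e inequality in $W$, applied to $\max\{t_1,\min\{\varphi,t_2\}\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
We apply Lemma~\ref{l:mass} in a slightly larger subdomain. Together with~\eqref{e:int}, it shows that the oscillation of $u$ in $B_\eps(x)$ is at most $C\eps$, for all $x\in\Omega'$ and small $\eps$. For distant points we use the bound on the oscillation in $\Omega$.
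\end{proof}

\section{Continuity up to the boundary and proof of Theorem~\ref{t:main}(ii)}\label{s:bd}

If $\alpha>1+s$, from now on we write $\alpha$ for $1+s$. The extra regularity is needed only in Lemma~\ref{l:T}. Thus $0<\alpha-s\le1$ and $\gamma=\frac{\alpha-s}{1+\alpha}$.

A level set that sticks to $\partial\Omega$ does not satisfy its equation there, so Theorem~\ref{t:sep} cannot be applied. The plan is to show that lowering the level by a multiple of $r^{\alpha-s}$ detaches the set from $\partial\Omega$ in a ball of radius comparable to $r$. Lowering it once more then gains a distance $r^{1+\alpha}$.

Given a small $r>0$, we set
\[
\ell:=r\quad\text{if }\alpha\le1,\qquad\ell:=(r^2+\dd^2)^{1/2}\quad\text{if }\alpha>1.
\]
The following substitutes for translations along the boundary are constructed in Appendix~\ref{s:app}.

\begin{lemma}\label{l:T}
For small $r$, there are smooth maps $T_v\colon\Rn\to\Rn$, depending smoothly on $v\in\overline{B_r}$ and equal to the identity outside $B_R$, such that, with $C$ independent of $r$:
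\begin{itemize}
\item[(T1)] $|T_v(x)-x|\le C|v|$, $|DT_v-I|\le Cr^{\min\{\alpha,1\}}$ and $[T_v]_x\le Cr^{\alpha-s}$;
\item[(T2)] $|\dd(T_v(x))-\dd(x)|\le C|v|\ell(x)^\alpha$;
\item[(T3)] for all $x$ and $v$ there is $v'$, with $|v'|\le|v|$ and $T_{v'}(x)=T_v(x)$, such that
\[
\dist(DT_{v'}(x),SO(n))\le C|v|\ell(x)^{\alpha-1};
\]
\item[(T4)] $|T_{p-q}(q)-p|\le Cr^{1+\alpha}$ if $p,q\in\partial\Omega$ and $|p-q|\le r$.
\end{itemize}
\end{lemma}

Below, $M$ is a large constant, $r$ is small depending on $M$, and
\begin{equation}\label{e:scales}
\eps:=r^{1+\alpha},\qquad\delta:=Mr^{\alpha-s}\ge Mr.
\end{equation}
The constants $c$ and $C$ do not depend on $M$, $r$ or $\varphi$.

\begin{lemma}\label{l:tan}
Let $\inf_\Omega u<t-\delta<t<\sup_\Omega u$. If $x_0\in\Omega$, $u(x_0)>t$ and $|v|\le r$, then
\[
\dist\big(T_v(x_0),\cl\{u\ge t-\delta\}\big)\le C\eps.
\]
\end{lemma}

\begin{proof}
The compact sets $P:=\overline W\cap\{\varphi\ge t\}$ and $Q:=\overline W\cap\{\varphi\le t-\delta\}$ are at distance at least $\delta$. The set $E:=\{u\ge t\}$ is a subsolution in $B_{\Theta R}\setminus P$, where we identify it with $\cl(E)$. Then $E\cap B_{\Theta R}$ is relatively closed and contained in $\overline\Omega\cup P$. Let $F:=E\cup\{u\ge t-\delta\}$.

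We choose three auxiliary functions:
\begin{itemize}
\item a smooth $\sigma$, equal to $1$ within distance $\delta/4$ of $P$ and to $-1$ within distance $\delta/4$ of $Q$, with $|D^k\sigma|\le Cr^{-k}$ for $k\le2$;
\item a fixed field $Z\in C_c^\infty(B_R;\Rn)$ with $Z\cdot\nabla\dd\ge1$ near $\partial\Omega$;
\item a fixed $\chi\in C_c^\infty(B_{3R};[0,1])$ with $\chi=1$ in $B_{2R}$.
\end{itemize}
We will apply Proposition~\ref{p:sweep} with
\[
\Phi_{v,\lambda}:=T_{\lambda v}-\lambda C_1\eps\sigma Z,\qquad b:=r\ell^\alpha\chi.
\]

If $x$ reaches $y$ at time $\lambda$, then $|x-y|\le Cr$, with $C$ independent of $C_1$ when $r$ is small. If also $d(x)\le Cr$, then $\ell(x)\le Cr$, and (T2) gives
\[
\dd(y)=\dd(x)-\lambda C_1\eps\sigma(x)\vartheta+O(\lambda\eps)\qquad\text{for some }\vartheta\ge1/2.
\]
So we can fix $C_1$ such that
\begin{equation}\label{e:push}
\pm\big(\dd(x)-\dd(y)\big)\ge\lambda\eps\qquad\text{if }d(x)\le Cr\text{ and }\sigma(x)=\pm1.
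\end{equation}
By (T1) and~\eqref{e:dini}, condition~\eqref{e:Phi} holds with $\Lambda=Cr^{\alpha-s}$. Recall that $C_*$ and $c_*$ may depend on $r$.

Suppose that $x$ reaches $y\notin F$, so that $\lambda>0$ and $x\in B_{3R}$. We claim that $y\in\Omega$. Otherwise $y\in Q$, so $\sigma(x)=-1$ and $x\notin P$. Then $x\in\overline\Omega$ and $d(x)\le Cr$, and~\eqref{e:push} gives $\dd(y)>0$, a contradiction. Thus $G\setminus F\subset\Omega$, where $F$ is a supersolution.

Next, if $\dist(x,P)\le r$, then $\sigma(x)=1$ and $d(x)\le Cr$, so~\eqref{e:push} gives $\dd(x)\ge\lambda\eps$. In every case $\dist(x,P)\ge c\lambda\eps$, which proves (a).

Take $\rho:=c\ell(x)$ with $c$ small. Then $\chi=1$ in $B_\rho(x)$, and the derivative bounds in (b) hold. The ratio $b(x)/\rho=r\ell(x)^{\alpha-1}/c$ is small with $r$, and
\[
b(x)\rho^{-1-s}\le Cr\ell(x)^{\alpha-1-s}\le Cr^{\alpha-s}.
\]
This proves (b). Condition (c) follows, for $c$ small, from (T3) and from $|D(\eps\sigma Z)|\le Cr^\alpha\le Cr\ell^{\alpha-1}$.

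Finally, $F\setminus G$ contains all $z\in W$ with $t-\delta<\varphi(z)<t-\delta/2$ and $d(z)>Cr$. By Lemma~\ref{l:mass}, these points form a set of measure at least $c\delta-Cr\ge c\delta/2$. Hence, for $y\in\Omega$ and $M$ large,
\[
\int_{F\setminus G}K(z-y)\,dz\ge cMr^{\alpha-s}>C_0\Lambda.
\]
So $|G\setminus F|=0$. In particular $\Phi_{v,1}(x_0)\in\cl(F)$, and this point is within $C\eps$ of $T_v(x_0)$.
\end{proof}

\begin{lemma}\label{l:lift}
For every $m\ge1$ there is $c_1=c_1(m,s,\Omega)>0$ with the following property. Let $F$ be $s$-minimal in $\Omega$, $p\in\partial\Omega$, $\delta\in(0,1]$ and $B_\delta(p)\setminus\Omega\subset F$. If some $x\in\Omega\cap\cl(F)$ satisfies $|x-p|\le m\,d(x)\le c_1\delta$, then $p\notin\cl(\Co F)$.
\end{lemma}

\begin{proof}
Assume that $p=0$, with inner normal $e_n$. Let $h:=d(x)$, and let $k\ge m+1$ be large. If $c_1$ is small depending on $k$, then $B_{3kh}\subset B_\delta$ and $\overline\Omega\cap B_{3kh}\subset\{z_n>-h/k\}$. In particular $B_{h/2}(x)\subset\{z_n>0\}$.

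We slide the balls $B^\theta:=B_{kh}((\theta-kh)e_n)$, with $\theta$ increasing from $-h/k$ to $0$. The closure of the first ball misses $\cl(\Co F)$. If $0\in\cl(\Co F)$, there is a first contact point $q\in\partial B^\theta\cap\cl(\Co F)$. It lies in $\overline\Omega$, so $q_n>-h/k$ and therefore $|q|\le2h$. Since $F$ is a supersolution in $B_\delta$, (F3) and (F2) give
\[
0\le H[F](q)\le H[B^\theta](q)-2\int_{F\cap B_{h/2}(x)}K(z-q)\,dz\le C(kh)^{-s}-c\,m^{-n-s}h^{-s}.
\]
This is impossible for $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
We first prove that, for a small $c_2>0$,
\begin{equation}\label{e:whit}
|u(x)-u(y)|\le C|x-y|^\gamma\qquad\text{if }x,y\in\Omega\text{ and }|x-y|\le c_2\min\{d(x),d(y)\}.
\end{equation}
Define $r$ and $\delta$ by~\eqref{e:scales}, with $\eps:=2|x-y|$. We fix $M$ large and then $c_2$ small, which also makes $r$ small. Since $\delta=M\eps^\gamma$, it is enough to show that $|u(x)-u(y)|\le8\delta$.

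Suppose not, and pick $q\in\partial\Omega$ within distance $2\min\{d(x),d(y)\}$ of both points. The interval between $u(x)$ and $u(y)$ contains an interval of length $4\delta$ lying on one side of $\varphi(q)$. After possibly changing the sign of $u$ and exchanging $x$ and $y$, we find $t$ such that
\[
u(y)<t-2\delta,\qquad t+\delta\le\min\{u(x),\varphi(q)\}.
\]
Let $E:=\{u\ge t-\delta\}$, $F:=\{u\ge t-2\delta\}$ and $B:=B_{r/4}(x)$. Note that $B_{2\delta}(q)\setminus\Omega\subset E$.

We claim that no $p\in\partial\Omega\cap\overline B$ belongs to $\cl(\Co E)$. For such a $p$, we have $d(x)\le r/4$ and $|p-q|\le r$. Lemma~\ref{l:tan}, with $v:=p-q$, gives $x'\in\cl(E)$ with $|x'-T_v(x)|\le C\eps$. Since $\eps\le2c_2d(x)$, properties (T1), (T2) and (T4) yield
\[
\dd(x')\ge\dd(x)-C\eps\ge\tfrac12\dd(x),\qquad|x'-p|\le2|x-q|+C\eps\le5d(x).
\]
Hence $x'\in\Omega$ and $|x'-p|\le m\,d(x')\le5mr$, with $m$ depending only on $\Omega$. For $M$ large we have $5mr\le c_1\delta$, and the claim follows from Lemma~\ref{l:lift}.

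Now $\overline B\setminus\Omega\subset E$, because $\overline B\subset B_\delta(q)$ unless $\overline B\subset\Omega$. By the claim, $\partial E\cap\overline B\subset\Omega$. Also, $F$ is a supersolution in $B$. So $E$ and $F$ satisfy the assumptions of Corollary~\ref{c:ball} in $B$.

The set $F\setminus G_\eps$ contains $(W\setminus B)\cap\{t-2\delta<\varphi<t-\delta\}$. By Lemma~\ref{l:mass}, the measure of this set is at least
\[
c\delta-Cr^n\ge\tfrac c2M\eps r^{-1-s}.
\]
For $M$ large, Corollary~\ref{c:ball} gives $u\ge t-2\delta$ in $B_\eps(x)$. This ball contains $y$, a contradiction. So~\eqref{e:whit} holds.

It remains to consider $x,y\in\Omega$ with $h:=|x-y|$ small and $d(x),d(y)\le Ch$. There is a unit vector $e$ such that $x+\theta e$ and $y+\theta e$ lie in $\Omega$, at distance at least $c\theta$ from $\partial\Omega$, for all small $\theta>0$. Take $\theta_0:=Ch$ so large that~\eqref{e:whit} applies to $x+\theta_0e$ and $y+\theta_0e$. Take $\theta_j:=(1-c')^j\theta_0$, with $c'$ so small that it applies to consecutive points $x+\theta_je$, and likewise for $y$. Summing, and using the interior continuity of $u$, we get
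\[
|u(x)-u(y)|\le Ch^\gamma+C\sum_{j\ge0}\theta_j^\gamma\le Ch^\gamma.\qedhere
\]
\end{proof}

\section{Optimality of the estimates and proof of Theorem~\ref{t:opt}}\label{s:opt}

We write $x=(x',x_n)$ and denote the balls of $\R^{n-1}$ by $B'_\rho$. We fix a bounded smooth domain $\Omega_0\subset\{x_n>0\}$, with connected complement, that agrees with $\{x_n>0\}$ in $B_4$.

\begin{proof}[Proof of Theorem~\ref{t:opt}(i)--(iii)]
Let $\psi\in C_c^\infty(B_1';[0,1])$ equal $1$ near the origin. For large $k$, set $p_k:=2^{-k}e_1$, $r_k:=2^{-4k}$ and $h_k:=r_k^{1+\alpha}$, where $\alpha\in[s,1+s]$. We add to $\Omega_0$ the dents
\[
D_k:=\Big\{-h_k\psi\Big(\frac{x'-p_k'}{r_k}\Big)<x_n\le0\Big\}.
\]
The resulting domain $\Omega$ is of class $C^{1,\alpha}$. We take $\varphi:=\zeta-x_n$, with $\zeta\in C_c^\infty(B_2;[0,1])$ equal to $1$ in $B_1$.

The function $-x_n$ is $s$-minimal, so $u\ge-x_n$ by Lemma~\ref{l:comp}. The $s$-minimal functions $\min\{u,0\}$ and $\min\{-x_n,0\}$ have the same datum, so they coincide. Thus $u=-x_n$ in $\Omega_0$, and $u(p_k)=0$.

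Let $q_k:=p_k-h_ke_n\in\partial\Omega$ and $t_k:=c_3h_kr_k^{-1-s}$, with $c_3$ small. We claim that
\begin{equation}\label{e:dent}
u\ge t_k\quad\text{in a neighborhood of }q_k.
\end{equation}
The set $F:=\{u\ge t_k\}$ contains $B_1\setminus\Omega$ and $\{x_n\le-t_k\}$. So it is a supersolution in $B_1$, and it contains $\{x_n<0\}\setminus(D_k\cup J)$, where
\[
J:=\{-t_k<x_n<0\}\cap\Big(\Co B_1\cup\bigcup_{j\ne k}D_j\Big).
\]
Since $|p_j-p_k|\ge2^{-j-1}$ for $j\neq k$,
\[
\int_JK(z-q_k)\,dz\le Ct_k\Big(1+\sum_jr_j^{n-1}2^{j(n+s)}\Big)\le Ct_k.
\]
The set $\{x_n<0\}\setminus D_k$ contains the half-space $\{x_n<-h_k\}$ and the slab $\{-h_k<x_n<0,\ r_k<|x'-p_k'|<2r_k\}$. If $q_k\in\cl(\Co F)$, then (F3) gives
\[
0\le H[F](q_k)\le-c\,h_kr_k^{-1-s}+Ct_k,
\]
which is false for $c_3$ small. This proves~\eqref{e:dent}.

If $\alpha=s$, then $t_k=c_3$, so $u|_\Omega$ has no limit at the origin. This is (ii).

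If $\alpha>s$, then $t_k=c_3|p_k-q_k|^\gamma$. Moving $q_k$ slightly into $\Omega$, we obtain (iii) for Lipschitz data. For a general modulus, we consider a small multiple of $\omega(u_+)$. Note also that the choice $h_k:=r_k^2/k$ gives a $C^2$ domain in which no exponent above $\frac{1-s}2$ is admissible.

For (i), we keep a single dent, with center $p$, so that $\Omega$ is smooth. For small $t>0$, let $E:=\{x_n\le-t\}\subset F:=\{u\ge t\}$. Then $F\setminus E$ contains $\{-t<x_n<0\}\cap B_1\setminus\Omega$, whose measure is at least $ct$. Theorem~\ref{t:sep}, at the point $p-te_n$ and with a fixed radius, gives $u(p-(1-c)te_n)\ge t$. Since $u(p)=0$ and $u(p+te_n)=-t$, the function $u$ is not differentiable at $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:opt}(iv)]
We work in $\Omega_0$. We choose large constants $M_1$, $M_2$ and $L$, in this order, and then let $h\to0$. Define $a$ by $a^{n-1}=M_2h^{n+s}$, so that $a/h\to0$. Let
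\[
Z:=\{(z',-h):z'\in h\mathbb Z^{n-1},\ Lh\le|z'|\le3\},\qquad\varphi:=\min\{-x_n,\ \dist(x,Z)-3a\}.
\]
The datum is $1$-Lipschitz. We denote by $Z_\rho$ the $\rho$-neighborhood of $Z$.

The set $F:=\{u\ge-a\}$ contains $\{x_n<0\}\setminus Z_{2a}$ and $\{0<x_n<a\}\setminus\Omega_0$. If $0\in\cl(\Co F)$, then (F3) gives
\[
0\le H[F](0)\le-ca+Ca^nh^{1-n}(Lh)^{-1-s}=(-c+CM_2L^{-1-s})\,a,
\]
which is false for $L$ large. Hence $u\ge-a$ near the origin.

Next, let $E:=\{u\ge-2a\}$. It misses $Z_a$, and $E\subset\{x_n\le2a\}$ because $u\le-x_n$ by Lemma~\ref{l:comp}. Take $\chi\in C_c^\infty(B_3';[0,1])$ equal to $1$ in $B_2'$, and set
\[
f(x'):=2a\big(1-\chi(2x')\big)+M_1a(Lh)^{1+s}\chi\Big(\frac{x'}{Lh}\Big).
\]
We claim that $\theta:=\sup_{\cl(E)}(x_n-f(x'))\le0$. Otherwise, the supremum is attained at a point $x$ with $|x'|<3/2$ and $0<x_n\le2a$, so $x\in\Omega_0$. With $\Sigma:=\{z_n\le f(z')+\theta\}$, (F3) gives
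\begin{equation}\label{e:holes}
H[\Sigma](x)+2\int_{Z_a}K(z-x)\,dz\le0.
\end{equation}

If $|x'|\le2Lh$, we compare $\Sigma$ with the half-space $\{z_n\le x_n\}$. It lacks a slab of thickness $M_1a(Lh)^{1+s}$ over $B'_{4Lh}\setminus B'_{3Lh}$. It exceeds the half-space only over $\Co B_1'$, and by a thickness of at most $2a$. So $H[\Sigma](x)\ge cM_1a-Ca>0$, against~\eqref{e:holes}.

If $|x'|>2Lh$, some point of $Z$ is within distance $Ch$ of $x$. So the integral in~\eqref{e:holes} is at least $ca^nh^{-n-s}=cM_2a$. On the other hand, pairing the vertical lines over $x'+w$ and $x'-w$,
\[
|H[\Sigma](x)|\le C\int_{\R^{n-1}}\frac{|f(x'+w)+f(x'-w)-2f(x')|}{|w|^{n+s}}\,dw\le C(1+M_1)a.
\]
For $M_2$ large, this again contradicts~\eqref{e:holes}, and the claim is proved.

Thus $u(y)\le-2a$ at $y:=2f(0)e_n$, while $u\ge-a$ near the origin. Since $|y|\le Cah^{1+s}\le Ca^{1/\gamma_n}$ and $a\to0$, the proof is complete.
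\end{proof}

\appendix
\section{Almost conformal deformations along the boundary}\label{s:app}

We prove Lemma~\ref{l:T}. Let $\zeta$ be a fixed cutoff, equal to $1$ near $\partial\Omega$ and supported in a thin neighborhood of $\partial\Omega$ inside $B_R$. Let $\dd_r$ be the mollification of $\dd$ at scale $r$ with an even kernel. On the support of $\zeta$, we set
\[
N:=\frac{\nabla\dd_r}{|\nabla\dd_r|},\qquad w(x):=v-(v\cdot N(x))N(x).
\]

\emph{The case $\alpha\le1$.} Let $T_v(x):=x+\zeta(x)w(x)$. We have
\[
|\nabla\dd_r-\nabla\dd|\le Cr^\alpha,\qquad|DN|\le Cr^{\alpha-1},\qquad|D^2N|\le Cr^{\alpha-2}.
\]
The last two bounds and~\eqref{e:dini} give (T1), and (T3) with $v'=v$. The first bound gives $|\nabla\dd\cdot w|\le Cr^\alpha|v|$, and (T2) follows from Taylor's formula. Finally, (T4) holds because $|(p-q)\cdot N(q)|\le Cr^{1+\alpha}$.

\smallskip
\emph{The case $\alpha=1+\theta$, with $0<\theta\le s$.} Near $\partial\Omega$ we have $|\nabla\dd|=1$ and $D^2\dd\,\nabla\dd=0$. With $S:=D^2\dd_r$, it follows that
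\[
N=\nabla\dd+O(r^{1+\theta}),\qquad S=D^2\dd+O(r^\theta),\qquad DN=S+O(r^\theta).
\]
Since $|\nabla\dd(q)\cdot(p-q)|\le C|p-q|^2$ on $\partial\Omega$, Whitney's theorem gives a matrix field $A_0\in C^{1,\theta}$ with $A_0=0$ and $\partial_jA_0=\partial_j\dd\,D^2\dd$ on $\partial\Omega$. Near $\partial\Omega$, its mollification $A$ at scale $r$ satisfies
\[
A=\dd\,D^2\dd+O(\ell^{1+\theta}),\qquad\partial_jA=N_jS+O(\ell^\theta).
\]
We define
\[
T_v(x):=x+\zeta\,(w+Aw)-\tfrac12\zeta\,(Sw\cdot w)N.
\]

\emph{Proof of (T1).} The term quadratic in $v$ has first derivatives $O(|v|r^\theta)$ and second derivatives $O(r^\theta)$. By~\eqref{e:dini}, it contributes $Cr^{1+\theta-s}$ to $[T_v]_x$. The term linear in $v$ has $C^{1,\theta}$ norm $O(|v|)$ and second derivatives $O(r^\theta)$. If $\theta<s$, it contributes at most
\[
C\int_0^\infty\min\{r^\theta t,rt^\theta\}\,\frac{dt}{t^{1+s}}\le Cr^{1+\theta-s}.
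\]
If $\theta=s$, the boundary is by assumption of class $C^{2,\theta'}$ for some $\theta'>s$. We can then take $A_0\in C^{1,\theta'}$, so the linear term has $C^{1,\theta'}$ norm $O(r)$ and contributes at most $Cr$. This proves (T1).

Outside a fixed neighborhood of $\partial\Omega$ we have $\ell\ge c$, so (T2) and (T3) are immediate there. Hence we may assume that $\zeta=1$ near $x$.

\emph{Proof of (T2).} Let $\xi:=T_v(x)-x=w+O(|v|\ell)$. Then
\[
\nabla\dd\cdot\xi=-\tfrac12Sw\cdot w+O(|v|\ell^{1+\theta}),\qquad D^2\dd\,\xi\cdot\xi=Sw\cdot w+O(|v|\ell^{1+\theta}).
\]
Now (T2) follows from Taylor's formula at second order.

\emph{Proof of (T3).} Take $v':=w(x)$. Then $T_{v'}(x)=T_v(x)$ and, since $v'\cdot N(x)=0$,
\[
DT_{v'}(x)=I+Sv'\otimes N-N\otimes Sv'+O(|v|\ell^\theta).
\]
The identity plus a skew-symmetric matrix of size $O(|v|)$ is within $O(|v|^2)$ of $SO(n)$. This gives (T3).

\emph{Proof of (T4).} For $v=p-q$, expanding $\dd(p)=0$ at $q$ gives $v\cdot N(q)=-\frac12Sw\cdot w+O(r^{2+\theta})$. Also $A(q)w=O(r^{2+\theta})$. Hence
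\[
T_v(q)=q+w+(v\cdot N)N+O(r^{2+\theta})=p+O(r^{1+\alpha}).
\]
The proof of Lemma~\ref{l:T} is complete.\qed

\end{document}
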